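\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{challenge}{\begin{quote}\centering\scshape}{\end{quote}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Terms}{\mathsf{Terms}}
\newcommand{\safe}{\mathsf{safe}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\Th}{\mathcal T}
\newcommand{\code}[1]{\langle #1\rangle}

\title{Equivalence of macro tree transducers\\ from words to balanced trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

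\begin{document}
\maketitle

\begin{abstract}
We study the equivalence problem for deterministic macro tree transducers.
Its decidability has been open since 1980, and to our knowledge it is open even when the input is a word.
Our main result is that, for word inputs, equivalence is decidable
whenever one of the two transducers produces only \emph{balanced} trees,
in which the heights of siblings differ by a bounded amount.
Parameters, copying, and nesting are unrestricted.
The case of monadic outputs is the HDT0L equivalence problem;
perfect trees and AVL trees are further special cases.

The proof encodes trees in a commutative field with a shift automorphism.
It rests on a compactness theorem for equations in which the amounts of shift are themselves unknowns,
which we derive from the basis theorem of partial difference algebra.
The same method decides zeroness of noncommutative polynomial automata
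whose registers have boundedly many homogeneous components.
The equivalence problem for arbitrary macro tree transducers remains open.
\end{abstract}

\section{Introduction}

\paragraph{Macro tree transducers.}
A macro tree transducer is a first-order functional program that recurses over its input
and builds a tree with the help of accumulating parameters~\cite{Eng80,CF82,EV85}.
When the input is a word, it is a finite automaton whose registers hold terms with variables.
At each step the registers are substituted into one another, with arbitrary copying.
Two transducers are \emph{equivalent} if they compute the same partial function.
Whether this is decidable is a question of Engelfriet~\cite{Eng80},
and a central open problem on tree transducers~\cite{Man15,SMK18}.

\begin{example}[Fibonacci trees]\label{ex:fib}
Let $F_0=y_1$, $F_1=y_2$, and $F_{n+2}=f(F_n,F_{n+1})$, so that $F_m(F_n,F_{n+1})=F_{m+n}$.
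Two transducers keep a pair $(F_n,F_{n+1})$ in binary registers $(q,r)$, and output $q(e,e)$.
On one input letter, both double $n$ by
\[ (q,r):=\bigl(q(q,r),\ r(q,r)\bigr), \]
where omitted arguments are $(y_1,y_2)$.
On the other letter they increment $n$, one at the root and the other at the leaves:
\[
(q,r):=\bigl(r,\ f(q,r)\bigr),\qquad\text{resp.,}\qquad
(q,r):=\bigl(q(y_2,f(y_1,y_2)),\ r(y_2,f(y_1,y_2))\bigr).
\]
The transducers are equivalent. Their outputs are AVL trees of up to doubly exponential size,
and a parameter can occur at exponentially many different depths.
\end{example}

A powerful tool for such problems is the \emph{Hilbert method}~\cite{AL85,Gub86,Hon00,SMK18}.
It has three ingredients: (A) an encoding of each register by a bounded number of algebraic coordinates,
(B) a compactness theorem for equations in these coordinates, and (C) an algorithm that finds inductive invariants.
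Copying of parameters causes a difficulty for each of them.

\paragraph{(A) Encoding.}
If output symbols act on a vector space by affine maps, then a register is described by a few matrices.
But no fixed dimension distinguishes all trees, or even all perfect trees (Remark~\ref{rem:matrices}).
If symbols act by nonlinear maps, then a register becomes a polynomial of unbounded degree,
and register automata over polynomials with substitution have undecidable equivalence~\cite{BPS18}.
\begin{challenge}
\textup{\textbf{First challenge}}\\
Describe registers faithfully by boundedly many coordinates.
\end{challenge}

\paragraph{(B) Compactness.}
We shall use a separate set of commuting indeterminates for each level of a tree.
Substitution moves a term to another level, and so it shifts the indeterminates.
The amount of shift depends on the input, and Hilbert's basis theorem does not apply to the resulting equations.
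\begin{challenge}
\textup{\textbf{Second challenge}}\\
Prove compactness for equations with unknown shifts.
\end{challenge}

\paragraph{(C) Algorithms.}
Terms can be put together only when their levels fit, so the encoded transducer must test equalities.
Register automata with equality tests have undecidable reachability.
\begin{challenge}
\textup{\textbf{Third challenge}}\\
Certify equivalence in the presence of equality tests.
\end{challenge}

\subsection{Main results}

A \emph{weight} on a ranked alphabet assigns a number $\omega(f)\in\N$ to every symbol of positive rank,
with $\omega(f)\geq1$ if the rank is at least two.
Leaves have height $0$, and the height of $f(t_1,\dots,t_r)$ is $\omega(f)$ plus the largest height of a $t_j$.
For $c\in\N$, a tree is \emph{$(\omega,c)$-balanced} if the heights of any two sibling subtrees differ by at most $c$.
A transducer is $(\omega,c)$-balanced if all its outputs are, and \emph{balanced} if this holds for some $\omega$ and $c$.

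With unit weights, $c=0$ gives the trees with all leaves at the same depth, and $c=1$ includes the AVL trees.
If unary symbols have weight zero, then arbitrary words may in addition be written along the edges.
In particular, all monadic trees are balanced.

\begin{theorem}[Decidability]\label{thm:main}
Equivalence is decidable for deterministic macro tree transducers with word inputs and regular look-ahead,
provided that one of the two is balanced.
Moreover, given $\omega$ and $c$, it is decidable whether such a transducer is $(\omega,c)$-balanced.
\end{theorem}

The hypothesis concerns only the range of one transducer.
The equivalence algorithm is not told $\omega$ or $c$.
Any answer that it gives is correct for arbitrary transducers; balance is used only for termination.

\paragraph{First challenge: Snapshots.}
A term with $k$ variables can be placed inside a $(\omega,c)$-balanced tree in at most $(2c+1)^{k-1}$ ways,
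as far as the relative heights of its nodes are concerned (Lemma~\ref{lem:count}).
Each placement is described by at most $k$ integers and $k+1$ field elements, which determine the term (Lemma~\ref{lem:faithful}).

\paragraph{Second challenge: Compactness.}
Consider equations over a field on which an abelian group acts, with unknowns in both.
Every system of positive Boolean combinations of such equations, in finitely many unknowns,
is equivalent to a finite subsystem (Theorem~\ref{thm:compact}).
One subsystem serves for all fields of characteristic zero and all actions,
so that it implies the other equations in first-order logic.

\paragraph{Third challenge: Invariants.}
In our automata it is enough that \emph{some} transition with a successful test preserves the invariant.
This condition is again a positive formula, and so compactness yields finite certificates (Theorem~\ref{thm:invariants}).

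\medskip
Theorem~\ref{thm:main} falls short of the general problem in two respects:
inputs are words, and outputs are balanced.

\subsection{Additional results}

\paragraph{Tree inputs.}
Theorem~\ref{thm:main} extends to input trees that can be built with a given number of registers (Corollary~\ref{cor:trees}).

\paragraph{Noncommutative polynomial automata.}
Zeroness is decidable for polynomial automata over $\Q$~\cite{BDSW17}.
We consider the same model over the free associative algebra,
and decide zeroness when register values have a bounded number of homogeneous components (Theorem~\ref{thm:nc}).

\subsection{Related work}

Equivalence is known to be decidable for macro tree transducers without parameters~\cite{Esi81},
for those of linear size increase~\cite{EM03,EM06}, and for total separated non-nested ones~\cite{SPM19}.
With monadic input and output it is the HDT0L sequence equivalence problem,
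solved by Culik and Karhum\"aki~\cite{CK86}; see also~\cite{Hon00,Man15}.
Seidl, Maneth, and Kemper~\cite{SMK18} decide equivalence of top-down tree-to-string transducers,
and equivalence of macro tree-to-string transducers up to the order of output symbols.
They leave the tree-to-tree problem open.
The transducers of Example~\ref{ex:fib} belong to none of the classes above with decidable equivalence.

The closest extension of the Hilbert method is due to Schmude~\cite{Sch21},
who allows fixed field automorphisms that are applied to all registers simultaneously.
We need to apply different powers of an automorphism within one update, with exponents computed during the run.

\paragraph{Sources of the techniques.}
Compactness for word equations is Ehrenfeucht's conjecture,
proved from Hilbert's theorem by Albert and Lawrence~\cite{AL85} and by Guba~\cite{Gub86}.
Searching for an invariant and a counterexample in parallel is the scheme of~\cite{SMK18}.
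Linear interpretations of terms are used by Gulwani and Necula~\cite{GN04}.
Indexing commuting indeterminates by positions, so that concatenation involves a shift,
is the letterplace embedding; see La Scala and Levandovskyy~\cite{LL13}.
The basis theorem that we use is due to Ritt and Raudenbush~\cite{RR39} for one operator,
and to R.~M.~Cohn~\cite{Coh70} for several.

\paragraph{Organisation.}
Section~\ref{sec:prelim} defines the transducers, and Section~\ref{sec:monadic} reviews the classical monadic case.
Section~\ref{sec:difference} treats compactness and invariants.
Section~\ref{sec:balanced} gives the encoding and proves Theorem~\ref{thm:main}.
Section~\ref{sec:nc} covers polynomial automata, and Section~\ref{sec:future} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Let $\Terms(\Delta,Y)$ be the set of terms over a finite ranked alphabet $\Delta$ and variables $Y$,
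and let $Y_k=\{y_1,\dots,y_k\}$.
We view terms as ordered trees. Symbols of rank zero are \emph{constants},
and $\Var(t)$ is the set of variables occurring in $t$.

Let $Q$ be another ranked alphabet, and let $t_r\in\Terms(\Delta,Y_k)$ for each $r\in Q$ of rank $k$.
For $R\in\Terms(\Delta\cup Q,Y)$, the \emph{second-order substitution} $R[r\leftarrow t_r]$ is defined bottom-up:
a subterm $r(s_1,\dots,s_k)$ is replaced by $t_r$ with $s_j$ substituted for $y_j$.

\begin{definition}
A \emph{transducer} consists of a complete deterministic finite automaton over an alphabet $\Sigma$,
a finite ranked set $Q$ of \emph{registers} with an output register $q_0$ of rank zero,
and, for each $q\in Q$ of rank $k$,
\begin{itemize}
\item an initial value $q^\varepsilon\in\Terms(\Delta,Y_k)$, and
\item a rule $R_{p,a,q}\in\Terms(\Delta\cup Q,Y_k)$ for each state $p$ and letter $a$.
\end{itemize}
If the word $w$ leads to state $p$, then $q^{wa}:=R_{p,a,q}[r\leftarrow r^w]$.
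The output on $w$ is $q_0^w$ if $p$ is accepting, and is undefined otherwise.
\end{definition}

These are the total deterministic macro tree transducers with regular look-ahead on monadic input trees,
read from the leaf to the root, and restricted to a regular domain.
Partial transducers are covered as well, since their domains are effectively regular~\cite{EV85}.

\section{Monadic outputs}\label{sec:monadic}

We recall the classical case, where all output symbols have rank at most one.
Encode a unary symbol $f$ by the affine map $y\mapsto x_{f,0}+x_{f,1}\,y$ with indeterminate coefficients.
A unary term is then determined by two polynomials, and composition is a polynomial operation on such pairs.
This is step (A).
By Hilbert's theorem, the polynomial equations satisfied by all reachable register values follow from finitely many of them.
This is step (B).
The finitely many equations form an inductive invariant, which can be guessed and checked. This is step (C).

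For branching outputs, one might replace the scalars $x_{f,j}$ by matrices. No fixed size is enough.

\begin{remark}\label{rem:matrices}
Let a binary symbol act on $n$-dimensional vectors over a field by $(v_1,v_2)\mapsto b+A_1v_1+A_2v_2$,
and let constants $e,e'$ denote vectors $v,v'$.
Choose distinct words $w_1,\dots,w_{2n}\in\{1,2\}^h$, for a large enough $h$.
Each permutation $\pi$ specifies a leaf $w_{\pi(1)}\cdots w_{\pi(2n)}$ of the perfect binary tree of height $2nh$.
Let $t^+$, resp., $t^-$, have $e$ at the leaves of the even, resp., odd permutations, and $e'$ at all other leaves.
These trees are different. Their values differ by
\[ \sum_\pi \operatorname{sgn}(\pi)\,A_{w_{\pi(1)}}\cdots A_{w_{\pi(2n)}}\,(v-v'), \]
where $A_w$ is the product of matrices along $w$.
This is zero, because the alternating sum of all products of $2n$ matrices of size $n$ vanishes~\cite{AL50}.
\end{remark}

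\section{Difference automata}\label{sec:difference}

Fix a finite set $X$. Let
\[ K:=\Q(x_n \mid x\in X,\ n\in\Z) \]
be the field of rational functions in the commuting indeterminates $x_n$,
and let $\sigma$ be the automorphism $x_n\mapsto x_{n+1}$.
In this section we study automata that compute with integers, elements of $K$, and powers of $\sigma$.

\subsection{Expressions and formulas}

\paragraph{Syntax.}
\emph{Integer expressions} $d$ and \emph{field expressions} $g$ are given by
\[
d ::= z \mid 0 \mid 1 \mid d+d \mid -d,
\qquad
g ::= u \mid \rho \mid x_0 \mid g+g \mid g\cdot g \mid \sigma^{d}(g),
\]
where $z$ is an integer variable, $u$ is a field variable, $\rho\in\Q$, and $x\in X$.
An \emph{equation} equates two expressions of the same sort.
A \emph{positive formula} is built from equations by $\wedge$ and $\vee$.
The empty conjunction and disjunction stand for the field equations $0=0$ and $0=1$.

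\paragraph{Semantics.}
The \emph{standard model} is $(\Z,K,\sigma)$. We also need other interpretations.
Let $\Th$ be the two-sorted first-order theory which says that
\begin{itemize}
\item the first sort is an abelian group,
\item the second sort is a field containing $\Q$, and
\item each $\sigma^z$ is a field automorphism, with $\sigma^0=\mathrm{id}$ and $\sigma^{z+z'}=\sigma^z\circ\sigma^{z'}$.
\end{itemize}
The group element $1$ and the field elements $x_0$ are unconstrained.
The theory has a recursive set of axioms, and the standard model satisfies it.

\subsection{Compactness}

We first state the basis theorem. Consider the ring
\[ \mathcal R:=\Q[u_{i,\alpha}\mid 1\leq i\leq k,\ \alpha\in\N^l], \]
with the endomorphisms $\tau^\beta:u_{i,\alpha}\mapsto u_{i,\alpha+\beta}$ for $\beta\in\N^l$.
An ideal $I$ is \emph{perfect} if it is closed under every $\tau^\beta$ and,
for all $n\geq1$ and all not necessarily distinct $\beta_1,\dots,\beta_n$,
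\[ \tau^{\beta_1}(P)\cdots\tau^{\beta_n}(P)\in I \quad\text{implies}\quad P\in I. \]

\begin{theorem}[{Basis theorem~\cite{RR39,Coh70}; see \cite[Chapter~2]{Lev08}}]\label{thm:basis}
The ring $\mathcal R$ has no infinite strictly ascending chain of perfect ideals.
Hence every set $E\subseteq\mathcal R$ has a finite subset $E_0$
such that every perfect ideal containing $E_0$ contains $E$.
\end{theorem}

Although the standard model has a single automorphism, we apply this theorem with one operator for each integer variable.
In this way one polynomial describes an equation for all values of the exponents.

\begin{theorem}[Compactness]\label{thm:compact}
Let $\Theta$ be a set of positive formulas in a fixed finite set of variables.
There is a finite $\Theta_0\subseteq\Theta$ such that
$\Th\models\bigwedge\Theta_0\to\theta$ for every $\theta\in\Theta$.
\end{theorem}

\begin{proof}
Treat the group element $1$ and the finitely many $x_0$ as additional variables.
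Let $z=(z_1,\dots,z_l)$ be the integer variables and $u_1,\dots,u_k$ the field variables.
By an \emph{assignment} we mean a model of $\Th$ together with values for the variables.

Suppose first that $\Theta$ consists of equations.
Modulo $\Th$, an integer equation has the form $\alpha\cdot z=0$ with $\alpha\in\Z^l$.
Finitely many of the vectors $\alpha$ generate the same subgroup of $\Z^l$ as all of them,
and their equations imply the others.

A field equation says that a polynomial over $\Q$ in the expressions $\sigma^{\alpha\cdot z}(u_i)$, $\alpha\in\Z^l$, vanishes.
Applying the automorphism $\sigma^{\beta\cdot z}$, for a vector $\beta$ with large entries,
gives an equivalent equation with all $\alpha\in\N^l$.
The field equations of $\Theta$ thus correspond to a set $E\subseteq\mathcal R$.
Take $E_0$ from Theorem~\ref{thm:basis}.
An assignment with field $L$ defines a ring homomorphism
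\[
h:\mathcal R\to L,\qquad h(u_{i,\alpha})=\sigma^{\alpha\cdot z}(u_i),
\qquad\text{with}\quad h\circ\tau^\beta=\sigma^{\beta\cdot z}\circ h.
\]
The kernel of $h$ is perfect, since $L$ has no zero divisors and each $\sigma^{\beta\cdot z}$ is injective.
If it contains $E_0$, then it contains $E$. This proves the theorem for equations.

For the general case, pass to conjunctive normal form, so that every formula in $\Theta$ is a disjunction of equations.
Suppose that no finite subset suffices.
Then there are $\theta_1,\theta_2,\ldots\in\Theta$ and assignments $s_1,s_2,\dots$
such that $s_n$ satisfies $\theta_1,\dots,\theta_{n-1}$ but not $\theta_n$.
Let $N_0$ be the set of positive integers.
Given an infinite set $N_{j-1}$, let $n_j$ be its least element.
Every $s_n$ with $n\in N_{j-1}\setminus\{n_j\}$ satisfies $\theta_{n_j}$,
so infinitely many of them satisfy the same disjunct $\chi_j$.
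Let $N_j$ be the set of their indices.

For every $j$, the assignment $s_{n_j}$ satisfies $\chi_1,\dots,\chi_{j-1}$ but not $\chi_j$.
So the set of equations $\{\chi_1,\chi_2,\dots\}$ follows from none of its finite subsets, contradicting the first part.
\end{proof}

\subsection{Safe invariants}

A \emph{difference automaton} over $\Sigma$ has finitely many integer and field variables.
A \emph{configuration} gives them values in $\Z$ and $K$, respectively.
The automaton is specified by an initial configuration, given by variable-free expressions,
a positive formula $\safe$, and finitely many \emph{transitions} $(a,\gamma,U)$.
Here $a\in\Sigma$, the \emph{guard} $\gamma$ is a positive formula,
and the \emph{update} $U$ assigns to each variable an expression of its sort.
A transition is enabled in a configuration satisfying $\gamma$,
and leads to the configuration obtained by evaluating $U$.

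\begin{definition}
A \emph{safe invariant} is a set $S$ of configurations such that
\begin{enumerate}
\item $S$ contains the initial configuration,
\item every member of $S$ satisfies $\safe$, and
\item for every $s\in S$ and $a\in\Sigma$, some transition on $a$ is enabled in $s$ and leads into $S$.
\end{enumerate}
\end{definition}

The set $S$ need not be definable in any way.
The word ``some'' in the last condition is essential.
With ``every enabled transition'' in its place, the next theorem would fail,
because an automaton can generate all tuples of integers and test a Diophantine equation on them.

\begin{theorem}[Certificates]\label{thm:invariants}
The set of difference automata that have a safe invariant is recursively enumerable.
\end{theorem}

\begin{proof}
For a positive formula $\psi$ and a letter $a$, consider the positive formula
\[ \pre_a(\psi):=\bigvee_{(a,\gamma,U)}\bigl(\gamma\wedge\psi[U]\bigr), \]
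where $\psi[U]$ is the result of substituting the update into $\psi$.
Call $\psi$ a \emph{certificate} if it holds in the initial configuration and
\begin{equation}\label{eq:cert}
\Th\models\psi\to\Bigl(\safe\wedge\bigwedge_{a\in\Sigma}\pre_a(\psi)\Bigr).
\end{equation}
The first condition is decidable, since variable-free expressions evaluate to integers and polynomials.
The second is semidecidable by the completeness theorem of first-order logic.
It remains to show that certificates exist exactly when safe invariants do.

The configurations satisfying a certificate form a safe invariant, since \eqref{eq:cert} holds in the standard model.

Conversely, let $S$ be a safe invariant, and let $\Theta$ be the set of all positive formulas that hold throughout $S$.
By Theorem~\ref{thm:compact}, a finite conjunction $\psi$ of members of $\Theta$ implies all of $\Theta$ modulo $\Th$.
Then $\psi$ holds throughout $S$, and in particular in the initial configuration.
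By the second condition on $S$, we have $\safe\in\Theta$.
By the third, $\pre_a(\psi)\in\Theta$ for every $a$.
Hence \eqref{eq:cert} holds.
\end{proof}

\section{Balanced outputs}\label{sec:balanced}

Fix a weight $\omega$ and a number $c$.
In this section we regard the constants of the output alphabet as variables.
Thus $\Delta$ has only symbols of positive rank, and every term contains a variable.

\subsection{Levellings}

\begin{definition}
A \emph{levelling} of a term $t$ is a function $\ell$ from its nodes to $\Z$ such that
\begin{enumerate}
\item the root has level $0$,
\item if $\nu$ has label $f\in\Delta$ and children $\nu_1,\dots,\nu_r$,
then the \emph{drops} $d_j:=\ell(\nu)-\omega(f)-\ell(\nu_j)$ lie in $\{0,\dots,c\}$, and at least one is zero, and
\item leaves labelled by the same variable have the same level.
\end{enumerate}
Its \emph{profile} is the resulting function $\eta:\Var(t)\to\Z$.
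\end{definition}

The second condition gives
\begin{equation}\label{eq:max}
\ell(\nu)=\omega(f)+\max_j\ell(\nu_j).
\end{equation}
So a levelling is determined by its profile, and the roots of equal subterms have equal levels.
If the profile is constant, then levels are heights up to an additive constant.
Therefore an output tree is $(\omega,c)$-balanced if, and only if, it has a levelling with constant profile.

The number of levellings does not depend on the size of the term.

\begin{lemma}[Finiteness]\label{lem:count}
A term with $k$ distinct variables has at most $(2c+1)^{k-1}$ levellings.
\end{lemma}

\begin{proof}
Call a nonempty set $B\subseteq\Var(t)$ \emph{rigid} if the restrictions of profiles to $B$
fall into at most $(2c+1)^{|B|-1}$ classes modulo addition of a constant.
Singletons are rigid. We show that in a partition of $\Var(t)$ into two or more rigid blocks,
some two blocks have a rigid union.

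Choose a lowest node $\nu$ such that the variables below $\nu$ do not lie in a single block.
The variables below each child of $\nu$ do lie in a single block,
and there are children $\nu_1,\nu_2$ with different blocks $B_1,B_2$.
By \eqref{eq:max}, the level $\ell(\nu_i)$ is a function of $\eta|_{B_i}$ that commutes with addition of a constant.
Hence the class of $\eta|_{B_1\cup B_2}$ is determined by the classes of $\eta|_{B_1}$ and $\eta|_{B_2}$,
together with $\ell(\nu_1)-\ell(\nu_2)\in\{-c,\dots,c\}$.
This leaves at most $(2c+1)^{(|B_1|-1)+(|B_2|-1)+1}$ classes, so $B_1\cup B_2$ is rigid.

Merging blocks repeatedly shows that $\Var(t)$ is rigid.
Each class contains only one profile, because the root has level zero.
\end{proof}

\subsection{Snapshots}

Let $X$ have an element $x^{f,j}$ for each $f\in\Delta$ and each $j$ from $0$ to the rank of $f$.
Given a levelling $\ell$, define the \emph{code} of a node by $\code\nu:=y$ for a leaf labelled $y$, and
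\begin{equation}\label{eq:code}
\code\nu:=x^{f,0}_{\ell(\nu)}+\sum_{j=1}^r x^{f,j}_{\ell(\nu)}\cdot\code{\nu_j}
\end{equation}
for a node labelled $f$ with children $\nu_1,\dots,\nu_r$.
The code of the root is an affine form $\kappa_0+\sum_{y\in\Var(t)}\kappa_y\,y$ with coefficients in $K$.
The pair consisting of the profile and this form is a \emph{snapshot} of $t$.

\begin{lemma}[Faithfulness]\label{lem:faithful}
Terms with a common snapshot are equal.
\end{lemma}

\begin{proof}
We show, by induction on its size, that the subterm at a node $\nu$ can be recovered from $\code\nu$.
View the code as a polynomial in the indeterminates and the variables together. It has no constant term.
Its homogeneous part of degree one is $y$ if $\nu$ is a leaf labelled $y$,
and is $x^{f,0}_n$ if $\nu$ has label $f$ and level $n$.
This identifies the label, and in the second case also the level.

If $f$ is unary, then $\code{\nu_1}=(\code\nu-x^{f,0}_n)/x^{f,1}_n$.
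Otherwise $\omega(f)\geq1$, so all proper descendants of $\nu$ have levels below $n$.
No indeterminate of index $n$ occurs in the codes of the children,
and $\code{\nu_j}$ is the coefficient of $x^{f,j}_n$ in \eqref{eq:code}.
In both cases we obtain the codes of all children.
\end{proof}

\subsection{Substitution}

We now compute the snapshots of $t=R[r\leftarrow t_r]$ from those of the terms $t_r$.
First \emph{prune} $R$: at every node labelled by a register $r$,
delete the arguments whose parameters do not occur in $t_r$.
The remaining children of such a node $\nu$ are written $\nu_y$, for $y\in\Var(t_r)$.
Pruning depends only on the sets $\Var(t_r)$, and the variables of the pruned rule are exactly those of $t$.

A \emph{pattern} for the pruned rule makes two kinds of choices.
At each node labelled by $f\in\Delta$, it chooses drops $d_j\in\{0,\dots,c\}$, at least one of them zero.
At each node labelled by a register $r$, it chooses a snapshot $(\zeta,\ \kappa_0+\sum_y\kappa_y\,y)$ of $t_r$.
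Different nodes with the same label may make different choices.

A pattern determines integers $\lambda(\nu)$ from the top down. The root has value $0$, and
\begin{equation}\label{eq:down}
\lambda(\nu_j):=\lambda(\nu)-\omega(f)-d_j,
\qquad\text{resp.,}\qquad
\lambda(\nu_y):=\lambda(\nu)+\zeta(y).
\end{equation}
It also determines affine forms $\varphi(\nu)$ from the bottom up. A leaf labelled $y$ has form $y$, and
\begin{equation}\label{eq:up}
\begin{aligned}
\varphi(\nu)&:=\sigma^{\lambda(\nu)}(x^{f,0}_0)+\sum_j\sigma^{\lambda(\nu)}(x^{f,j}_0)\cdot\varphi(\nu_j),\qquad\text{resp.,}\\
\varphi(\nu)&:=\sigma^{\lambda(\nu)}(\kappa_0)+\sum_y\sigma^{\lambda(\nu)}(\kappa_y)\cdot\varphi(\nu_y).
\end{aligned}
\end{equation}
The pattern is \emph{consistent} if $\lambda$ agrees on any two leaves with the same variable.
Its \emph{result} is then the pair formed by the values of $\lambda$ on the variables and the form $\varphi$ of the root.

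\begin{lemma}[Substitution]\label{lem:subst}
The snapshots of $R[r\leftarrow t_r]$ are exactly the results of the consistent patterns.
\end{lemma}

\begin{proof}
Each node $\nu$ of the pruned rule gives rise to a nonempty set of nodes of $t$, which we call its \emph{copies}.
All copies of $\nu$ are roots of the same subterm.
If $\nu$ has a register label $r$, then this subterm begins with an occurrence of $t_r$,
whose leaves labelled $y$ have been replaced by copies of $\nu_y$.

Take a consistent pattern. Give every copy of $\nu$ the level $\lambda(\nu)$.
If $\nu$ has a register label $r$, then level the occurrence of $t_r$ at each copy
by a levelling with the chosen snapshot, increased by $\lambda(\nu)$.
By \eqref{eq:down}, these assignments agree where they overlap.
This includes the case where $t_r$ is a variable, since then its profile is zero.
Every inner node of $t$ takes its drops either from the pattern or from a levelling of some $t_r$.
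Every leaf of $t$ is a copy of a leaf of the rule, so consistency gives the condition on variables.
We have therefore built a levelling of $t$.
Increasing all levels of $t_r$ by $n$ applies $\sigma^n$ to the coefficients of its code.
By induction from the leaves, the code of each copy of $\nu$ is $\varphi(\nu)$.
So the result of the pattern is a snapshot of $t$.

Conversely, take a levelling $\ell$ of $t$.
Equal subterms have equal levels, so all copies of $\nu$ have a common level $\lambda(\nu)$,
and the subterms below them are levelled identically.
If $\nu$ has its label in $\Delta$, choose the drops of its copies.
If it has a register label $r$, restrict $\ell$ to the occurrence of $t_r$ at a copy, and subtract $\lambda(\nu)$.
This is a levelling of $t_r$, because its leaves labelled $y$ are all copies of $\nu_y$. Choose its snapshot.
These choices form a pattern for which \eqref{eq:down} yields the same $\lambda$.
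The pattern is consistent, and the levelling built from it above is $\ell$.
\end{proof}

\subsection{The equivalence algorithm}

\begin{proposition}\label{prop:fixed}
Given transducers $M,M'$, a weight $\omega$, and $c\in\N$,
it is decidable whether $M$ and $M'$ are both equivalent and $(\omega,c)$-balanced.
\end{proposition}

\begin{proof}
We first check that the two regular domains are equal.
If they are, then failure of the property is witnessed by a single input, and so is semidecidable.
We construct a difference automaton that has a safe invariant exactly when the property holds.
Theorem~\ref{thm:invariants} then provides the other semidecision procedure.

\emph{Preparation.}
Run $M$ and $M'$ together, with the product automaton, disjoint sets of registers, and output registers $q_0,q_0'$.
Turn the constants into variables: each register receives one further parameter for each constant,
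and every call passes these parameters on unchanged.
The sets $\Var(q^{wa})$ are determined by the rules used and the sets $\Var(r^w)$.
We may therefore store these sets in the finite state, and prune every rule accordingly.
Let $k$ be the largest rank of a register and let $m:=(2c+1)^{k-1}$.

\emph{Configurations.}
A configuration holds a state and, for each register, a list of at most $m$ entries.
An entry consists of an integer for each occurring variable and the coefficients of an affine form in those variables.
The state and the lengths of the lists are stored in integer variables, and unused variables are zero.
The initial configuration has the initial state and lists all snapshots of the initial values.
These are found by trying all drops.

\emph{Transitions.}
Fix a letter, a state, and the lengths of the lists.
If we refer to entries by their positions in the lists, then each rule has finitely many patterns.
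There is one transition for each way of choosing, for every register, a list of at most $m$ patterns for its rule.
Its guard tests the state, the lengths, and the consistency of the chosen patterns.
Its update stores the next state, the new lengths, and the results of the patterns.
By \eqref{eq:down}, each $\lambda(\nu)$ is an integer expression, so the guard is a conjunction of equations.
By \eqref{eq:up}, each coefficient of a result is a field expression.

\emph{Safety.}
The formula $\safe$ says that the state is rejecting,
or that the lists of $q_0$ and $q_0'$ have a common entry with constant profile.
It is a finite disjunction, over states, lengths, and positions in the lists, of conjunctions of equations.

\emph{Soundness.}
Suppose that $S$ is a safe invariant. Every word $w$ has a run that stays in $S$.
By Lemma~\ref{lem:subst} and induction on the run,
its last configuration has the state reached on $w$, and lists for each $q$ only snapshots of $q^w$.
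If $w$ is in the domain, then $q_0^w$ and $(q_0')^w$ have a common snapshot with constant profile.
They are equal by Lemma~\ref{lem:faithful}, and they are $(\omega,c)$-balanced.

\emph{Completeness.}
Suppose that $M$ and $M'$ are equivalent and $(\omega,c)$-balanced.
Let $S$ consist of the configurations which, for some word $w$, have the state reached on $w$
and list, for each $q$, exactly the snapshots of $q^w$.
The initial configuration is in $S$, and every member of $S$ is safe.
Consider a member of $S$ belonging to $w$, and a letter $a$.
By Lemma~\ref{lem:count}, each $q^{wa}$ has at most $m$ snapshots.
By Lemma~\ref{lem:subst}, each is the result of a consistent pattern over the current lists.
Choosing one such pattern for each snapshot gives an enabled transition that leads into $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second statement is Proposition~\ref{prop:fixed} with $M=M'$.
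For the first, apply the proposition to all pairs $(\omega,c)$ in turn, and report equivalence upon a positive answer.
In parallel, search for an input on which the transducers differ.
If they are inequivalent, then this search succeeds.
If they are equivalent and one is balanced, then both are $(\omega,c)$-balanced for some pair, and that pair is eventually tried.
\end{proof}

Say that an input tree has \emph{width at most $k$} if it is the final value of $v_1$
in a straight-line program with variables $v_1,\dots,v_k$ and instructions $v_i:=g(v_{j_1},\dots,v_{j_r})$,
where $g$ is an input symbol. All variables start with a fixed leaf.

\begin{corollary}\label{cor:trees}
Given $k$ and two total deterministic macro tree transducers on arbitrary input trees, one of them balanced,
it is decidable whether they agree on all inputs of width at most $k$.
\end{corollary}

\begin{proof}
Read a program as a word of instructions.
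For each $i$ and each state $q$ of a tree transducer, keep in a register the term that $q$ produces on the value of $v_i$.
The term produced on $g(t_1,\dots,t_r)$ is the right-hand side of the rule for $q$ and $g$,
under second-order substitution of the terms produced on $t_1,\dots,t_r$.
This gives two transducers with word inputs, one of them balanced, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Noncommutative polynomial automata}\label{sec:nc}

Let $\Q\langle X\rangle$ be the algebra of polynomials in noncommuting letters $X$.
A \emph{noncommutative polynomial automaton} has finitely many registers with initial values in $\Q\langle X\rangle$,
one of which is the output.
Each input letter updates every register by a noncommutative polynomial in $X$ and the registers.
The \emph{zeroness problem} asks whether the output is zero on every input word.

The automaton is \emph{$m$-graded} if every reachable register value has at most $m$ nonzero homogeneous components.
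For instance, starting from two different letters, the update $(g,h):=(h,\,gh-hg)$ gives a $1$-graded automaton.

\begin{theorem}\label{thm:nc}
Zeroness is decidable for noncommutative polynomial automata that are $m$-graded for some $m$.
The algorithm need not be told $m$.
\end{theorem}

\begin{proof}
Encode a word $x^{(1)}x^{(2)}\cdots x^{(n)}$ by the monomial $x^{(1)}_0x^{(2)}_1\cdots x^{(n)}_{n-1}\in K$,
and extend this linearly to a map $g\mapsto\hat g$.
This is the letterplace encoding~\cite{LL13}. It is injective, and
\begin{equation}\label{eq:letterplace}
\widehat{gh}=\hat g\cdot\sigma^n(\hat h)\qquad\text{if $g$ is homogeneous of degree $n$.}
\end{equation}
A \emph{piece} is a pair $(n,\hat g)$, where $g$ is homogeneous of degree $n$ and possibly zero.

For each $m$, construct a difference automaton that keeps, for every register, a list of at most $m$ pieces and its length.
Initially it lists the nonzero components of the initial values; we skip those $m$ for which there are too many.
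Expanding an update polynomial by distributivity turns the current lists into a longer list of pieces.
Their degrees are integer expressions, and by \eqref{eq:letterplace} their encodings are field expressions.
A transition chooses, for each register, a partition of this longer list, and marks at most $m$ classes.
Its guard tests the current lengths, that the degrees within each class are equal,
and that the encodings in each unmarked class sum to zero.
Its update stores one piece for each marked class, namely the sum.
The formula $\safe$ says that the list of the output register is empty.

Along any run, each list encodes homogeneous polynomials whose sum is the value of its register.
So a safe invariant implies zeroness.
Conversely, suppose that the automaton is $m$-graded and its output is always zero.
The configurations that list exactly the nonzero components of a reachable tuple of values form a safe invariant:
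on each letter, group the pieces by degree and mark the classes with nonzero sum.

The algorithm applies Theorem~\ref{thm:invariants} to these automata for all $m$ in parallel,
and at the same time searches for an input with nonzero output.
\end{proof}

\section{Future work}\label{sec:future}

\paragraph{Unbalanced outputs.}
Without a bound on the drops, the term $f(y_1,y_2)$ has infinitely many levellings,
and a transducer may use unboundedly many of them.
One could try to give independent parts of a tree their own families of indeterminates, each with its own shift.
We do not know whether finitely many families always suffice.

\paragraph{Arbitrary tree inputs.}
A binary input symbol combines the configurations of two subtrees.
For polynomial equations, the relations holding on a product of two sets follow from those holding on the factors,
and this is used in~\cite{SMK18}.
Here an integer from one subtree can shift a field element from the other, and we have no such product property.
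Corollary~\ref{cor:trees} would cover all inputs if the width of some counterexample could be bounded effectively.

\paragraph{Complexity.}
Our procedure searches for first-order proofs, and we have no upper bound on its running time.
A quantitative version of Theorem~\ref{thm:compact} would be a first step.

\end{document}
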